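\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Orders of negacyclic conference matrices]{An asymptotic count of the orders of negacyclic conference matrices}
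\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $(1+o(1))\f{N}{\log N}$ of the integers up to $N$ are orders of negacyclic conference matrices, and obtain the corresponding asymptotic for abelian $(n+1,m,n,\f{n-1}{m})$ relative difference sets for every fixed $m\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \textit{conference matrix} of order $n+1$ is a square matrix $C$ with zeros on the diagonal and entries $\pm1$ elsewhere that satisfies $CC^T=nI$. It is \textit{negacyclic} if each row is obtained from the one above by shifting it cyclically to the right and negating the entry that wraps around. The row $(0,1,1,-1)$, for instance, generates a negacyclic conference matrix of order $4$. These matrices are used to construct Hadamard matrices and negaperiodic Golay pairs~\cite{BD}, and they underlie Wolfmann's almost perfect binary sequences~\cite{Wolfmann,PB}.

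Delsarte, Goethals, and Seidel~\cite{DGS} showed in 1971 that Paley's conference matrices can be put in negacyclic form, so that the order $n+1$ occurs whenever $n$ is an odd prime power. No other order is known, and the question of whether there is one goes back to their paper (see also~\cite{Jungnickel,PB,JP}). The expected answer is the following.

\begin{conjecture}\label{conj1.1}
Let $n\geq 2$. There is a negacyclic conference matrix of order $n+1$ only if $n$ is an odd prime power.
\end{conjecture}

The known general restrictions on $n$ come from norm equations. Thus $n$ must be odd, it must be of the form $x^2+y^2$ if $n\equiv 1\Mod{4}$, and it must be of the form $x^2+2y^2$ if $n\equiv 3\Mod{8}$~\cite{Belevitch,DGS}. Further conditions of this kind can be found in~\cite{Jungnickel,PB}. They leave $\gg\f{N}{(\log N)^{1/2}}$ candidates $n\leq N$, and we know of no upper bound of smaller order in the literature. We show that the true count agrees asymptotically with Conjecture~\ref{conj1.1}.

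\begin{theorem}\label{thm1.2}
The number of $n\leq N$ for which there is a negacyclic conference matrix of order $n+1$ is $(1+o(1))\f{N}{\log N}$.
\end{theorem}

This is a special case of a theorem on relative difference sets. Let $G$ be a group of order $m(n+1)$ and $U$ a subgroup of order $m$. A set $R\subset G$ of size $n$ is an \textit{$(n+1,m,n,\f{n-1}{m})$ relative difference set} if the quotients of distinct elements of $R$ avoid $U$ and cover each element of $G\setminus U$ exactly $\f{n-1}{m}$ times. For brevity, we then say that $R$ has \textit{type} $(n,m)$. A negacyclic conference matrix with first row $(0,c_1,\dots,c_n)$ is the same thing as the set
\[
\{j:c_j=1\}\cup\{j+n+1:c_j=-1\}\subset\Z/(2n+2)\Z
\]
of type $(n,2)$. By work of Bose~\cite{Bose} and of Elliott and Butson~\cite{EB}, the cyclic group of order $m(n+1)$ contains a set of type $(n,m)$ for every prime power $n\equiv1\Mod{m}$. So Theorem~\ref{thm1.2} follows from our main result.

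\begin{theorem}\label{thm1.3}
For every fixed $m\geq 2$, we have
\[
\#\{n\leq N:\text{some abelian group contains a set of type }(n,m)\}=(1+o(1))\f{N}{\vp(m)\log N}.
\]
\end{theorem}

When $m$ is an odd prime, sets of type $(n,m)$ in cyclic groups are equivalent to almost $m$-ary perfect sequences of period $n+1$, so the periods of these sequences obey the same asymptotic. Particular periods were previously excluded by Chee, Tan, and Zhou~\cite{CTZ} and Yayla~\cite{Yayla} using self-conjugacy and multipliers, and by Lv~\cite{Lv} using class groups. Our results show that exceptional values of $n$ have density zero relative to the primes. They do not rule out their existence, and Conjecture~\ref{conj1.1} itself remains open.

The closest earlier result is Peluse's asymptotic for the number of orders of perfect difference sets~\cite{Peluse}. We use her device of taking a union bound over a prime $q$ dividing the order of the group and then sieving with $q$ fixed. In her problem, each such $q$ imposes a power residue condition on every prime factor of $n$. In ours, the norm equations give no such condition. For example, if $m=2$ and $n\equiv1\Mod{4}$ is a sum of two squares, then all of them can already be solved in $\Z[i]$. We instead prove a new necessary condition, Proposition~\ref{prop2.2}, which says that the prime ideals dividing $n$ must jointly satisfy a short multiplicative relation modulo $q$.

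We establish this condition in Section~\ref{sec2} and sketch the rest of the argument in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} treat the integers $n$ whose largest prime factor has a large and a bounded cofactor, respectively. They rely on estimates for ray class groups, proved in Section~\ref{sec6}, and on a supply of auxiliary primes, constructed in Section~\ref{sec7}.

\section{Notation and preliminaries}\label{sec2}

The letters $p$, $q$, and $P$ are reserved for primes, and $\omega$, $\Omega$, and $\tau$ have their usual meanings. We write $P(n)$ for the largest prime factor of $n$ and set $r(n):=n/P(n)$. For $q\nmid t$, let $i_q(t)$ be the index in $\F_q^\times$ of the subgroup generated by $t$, and note that $i_q(t^h)$ divides $h\,i_q(t)$. Let $\zeta_k$ be a primitive $k^{th}$ root of unity and let $C_q=\langle g\rangle$ be a cyclic group of order $q$. We regard $X=\sum_jx_jg^j\in\Z[\zeta_k][C_q]$ as a polynomial in $g$, and put $\overline{X}:=\sum_j\overline{x_j}g^{-j}$. The sieve results that we quote without a reference can be found in~\cite{FI}.

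Fix a prime $\ell\mid m$, on which all implied constants may depend. Passing to the quotient of $G$ by a subgroup of index $\ell$ in $U$ turns a set of type $(n,m)$ into one of type $(n,\ell)$. Define
\[
S:=\{n:n\text{ is not a square, and some abelian group contains a set of type }(n,\ell)\}.
\]
A prime $n$ is counted in Theorem~\ref{thm1.3} exactly when $n\equiv1\Mod{m}$. Our task is therefore to show that $S$ has $o(\f{N}{\log N})$ composite elements up to $N$.

For $n\in S$, let $k(n):=\ell$ if $\ell$ is odd, and let $k(n)$ be the largest power of $2$ dividing $2(n+1)$ if $\ell=2$. Since $n\equiv1\Mod{\ell}$, we have $k(n)\geq3$, and $k(n)$ is coprime to $n$ and to every odd prime dividing $n+1$. If $k=\ell$ is odd, let $\mathcal{P}_k$ be the set of primes that are nonzero squares modulo $\ell$. If $k\geq4$ is a power of $2$, let $\mathcal{P}_k$ be the set of primes congruent to $1$ or $\f{k}{2}-1$ modulo $k$. We call an integer \textit{$k$-admissible} if every prime dividing it to an odd power lies in $\mathcal{P}_k$.

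The first lemma collects classical facts (compare~\cite{DGS,Jungnickel,PB}). We include the proof.

\begin{lemma}\label{lem2.1}
Let $n\in S$ and $k=k(n)$. Then $n$ is $k$-admissible. For every odd prime $q\mid n+1$, there is an $X\in\Z[\zeta_k][C_q]$ with at least two nonzero coefficients such that $X\overline{X}=n$.
\end{lemma}
\begin{proof}
Let $R\subset G$ have type $(n,\ell)$. It meets all but one of the cosets of $U$ exactly once, and after a translation we may assume that it misses $U$. In $\Z[G]$ we have $RR^{(-1)}=n+\f{n-1}{\ell}(G-U)$. Let $\chi$ be a character of $G$ of $\ell$-power order that is nontrivial on $U$, and let $\pi:G\to C_q$ be a surjection. Then
\[
\alpha:=\sum_{x\in R}\chi(x)\qquad\text{and}\qquad X:=\sum_{x\in R}\chi(x)\pi(x)
\]
satisfy $\alpha\overline{\alpha}=X\overline{X}=n$.

Suppose that $\ell$ is odd, so that $U$ is the Sylow $\ell$-subgroup of $G$. If $p$ is a nonresidue modulo $\ell$, then $-1$ is a power of $p$ modulo $\ell$. Complex conjugation thus fixes the primes of $\Q(\zeta_\ell)$ above $p$, and $v_p(n)$ is even. The coefficient in $X$ of any nonidentity element is a sum of $\f{n+1}{q}$ powers of $\zeta_\ell$, and is nonzero because $\ell\nmid n+1$.

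Now let $\ell=2$ and $U=\{1,z\}$. Put $c(x):=1_R(x)-1_R(xz)$ for $x\notin U$ and $c(x):=\chi(x)$ for $x\in U$, so that $c(xz)=-c(x)=\pm1$ for all $x$. Let $T$ be a transversal of $U$ and let $x\notin U$. Writing $tx=t'u_t$ with $t'\in T$ and $u_t\in U$, we have $\prod_{t\in T}u_t=x^{n+1}$, and hence
\[
\prod_{t\in T}c(t)c(tx)=\chi(x^{n+1}).
\]
The factors with $t\in U$ and $tx\in U$ are $c(x)$ and $c(x^{-1})$. The other $n-1$ factors sum to zero, because $x$ and $xz$ occur equally often as quotients of elements of $R$. We obtain Belevitch's relation
\begin{equation}\label{eq2.1}
c(x^{-1})=(-1)^{\f{n-1}{2}}\chi(x^{n+1})c(x)\qquad(x\notin U).
\end{equation}

Note that $2\alpha=\sum_{x\notin U}c(x)\chi(x)$. If the Sylow $2$-subgroup of $G$ were not cyclic, then $x^{n+1}=1$ for all $x$, and~\eqref{eq2.1} would give $\alpha^2=\pm n$. This is impossible, since $n$ is an odd nonsquare and odd primes are unramified in $\Q(\zeta_k)$. So the Sylow $2$-subgroup is cyclic of order $k$, and $\chi$ is faithful on it. Now~\eqref{eq2.1} shows that the automorphism $\zeta_k\mapsto\zeta_k^{1+k/2}$ sends $\alpha$ to $\pm\overline{\alpha}$. If $v_p(n)$ is odd, then $\alpha$ and $\overline{\alpha}$ have different valuations at each prime above $p$, so neither $-1$ nor $1+\f{k}{2}$ is a power of $p$ modulo $k$. Every element of $(\Z/k\Z)^\times$ of order at least $4$ has $1+\f{k}{2}$ as a power, and it follows that $p\in\mathcal{P}_k$. Finally, the coefficient in $X$ of any nonidentity element has the form $\sum_{0\leq j<k/2}a_j\zeta_k^j$, where each $a_j$ is a sum of an odd number of signs. It is therefore nonzero.
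\end{proof}

The following necessary condition is the main algebraic input to Theorem~\ref{thm1.3}.

\begin{proposition}\label{prop2.2}
Let $n\in S$, $k=k(n)$, and $h=\vp(k)$, and let $q$ be an odd prime dividing $n+1$. Suppose that $n=wu$, where $u$ is squarefree and coprime to $w$, and that every prime dividing $w$ has order greater than $hw^8$ modulo $q$. Set
\[
f:=\lcm\{i_q(p^h):p\mid u\}.
\]
Then there is a prime $p_0\mid u$ whose decomposition field $K$ in $\Q(\zeta_k)$ is imaginary, and an element $\beta\in K^\times$ with $\beta\overline{\beta}=1$ and $\beta\equiv1\Mod{q}$, such that
\begin{enumerate}
\item $p_0$ is the largest prime factor of $u$ lying below a prime $\fp$ with $v_{\fp}(\beta)\neq0$,
\item $|v_{\fp}(\beta)|\leq hfv_p(n)$ for every $p$ and every $\fp\mid p$, and
\item $v_{\fp}(\beta)$ is a multiple of $f/\gcd(f,i_q(p^h))$ for every $p\mid n$ and every $\fp\mid p$.
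\end{enumerate}
\end{proposition}

For the rest of this section, put $E:=\Q(\zeta_k)$ and $F:=E(\zeta_q)$. For $t\in\F_q^\times$, let $\sigma_t\in\Gal(F/E)$ send $\zeta_q$ to $\zeta_q^t$. Every $p\mid n$ is unramified in $F$, and $\sigma_{p^h}$ fixes each prime of $F$ above $p$, being a power of the Frobenius automorphism. We first show that the small factor $w$ cannot support nontrivial elements of absolute value $1$. Statements of this type lie behind McFarland's multiplier theorem and its refinements~\cite{McFarland,LMS}.

\begin{lemma}\label{lem2.3}
In the situation of Proposition~\ref{prop2.2}, let $\eta\in F$ be such that $w\eta$ is integral, $\eta\overline{\eta}=1$, and $\eta\equiv1\Mod{1-\zeta_q}$. Then $\eta$ is a power of $\zeta_q$.
\end{lemma}
\begin{proof}
Since $w\eta-w$ is divisible by $1-\zeta_q$, there is a $Y=\sum_jy_jg^j\in\Z[\zeta_k][C_q]$ with $Y(1)=w$ and $Y(\zeta_q)=w\eta$. Then $Y\overline{Y}=w^2$, and in particular
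\begin{equation}\label{eq2.2}
\sum_jy_j\overline{y_j}=w^2.
\end{equation}
The conjugates of a totally positive algebraic integer have mean at least $1$, so the set $T:=\{j\in\F_q:y_j\neq0\}$ has at most $w^2$ elements.

Let $p\mid w$. The subgroup $\langle p^h\rangle\subset\F_q^\times$ has more than $w^8\geq|T|^4$ elements, so it contains some $t$ that is not a quotient of two elements of $T-T$. The residues $tj-j'$ with $j,j'\in T$ are then distinct. Hence each $y_j\overline{y_j}$ with $j\in T$ is a coefficient of $Z:=Y(g^t)\overline{Y}$. Both $Z(1)=w^2$ and $Z(\zeta_q)=w^2\sigma_t(\eta)/\eta$ have the same valuation as $w^2$ at every prime above $p$, and so do the conjugates of $Z(\zeta_q)$. As $p\neq q$, Fourier inversion shows that the coefficients of $Z$ are divisible by $p^{2v_p(w)}$.

This holds for every $p\mid w$, so $y_j\overline{y_j}/w^2$ is a totally positive algebraic integer for each $j\in T$. Now~\eqref{eq2.2} forces $|T|=1$, and thus $Y=wg^j$ for some $j$.
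\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2.2}]
Take $X$ from Lemma~\ref{lem2.1}, and set $\alpha:=X(1)$ and $\xi:=X(\zeta_q)$. Then $\alpha\overline{\alpha}=\xi\overline{\xi}=n$, so both numbers are coprime to $q$. Also $\sigma_t(\xi)\equiv\alpha\Mod{1-\zeta_q}$ for all $t$.

Let $M=\langle t\rangle$ be the subgroup of $\F_q^\times$ of index $f$. It is contained in $\langle p^h\rangle$ for every $p\mid u$, so $\sigma_t(\xi)/\xi$ is a unit at all primes not dividing $w$. By Lemma~\ref{lem2.3}, it equals $\zeta_q^b$ for some $b$. If $t\neq1$, we replace $X$ by $g^{-b/(t-1)}X$. We may thus assume that $\xi$ is fixed by $M$. Define
\[
\beta_0:=\prod_{s\in\F_q^\times/M}\sigma_s(\xi/\alpha)\in E.
\]
Then $\beta_0\overline{\beta_0}=1$, and $\beta_0$ is a unit at the primes not dividing $n$. Since $\beta_0\equiv1\Mod{1-\zeta_q}$ and $q$ is unramified in $E$, we have $\beta_0\equiv1\Mod{q}$.

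Let $p\mid n$, and let $\fP\mid\fp$ be primes of $F$ and $E$ above $p$. We have
\begin{equation}\label{eq2.3}
v_{\fp}(\beta_0)=\sum_{s\in\F_q^\times/M}\big(v_{\fP}(\sigma_s\xi)-v_{\fp}(\alpha)\big).
\end{equation}
Each term is at most $v_p(n)$ in absolute value, and depends only on the coset of $s$ modulo $M\langle p^h\rangle$. This subgroup has index $\gcd(f,i_q(p^h))$ in $\F_q^\times$. Hence $|v_{\fp}(\beta_0)|\leq fv_p(n)$, and $v_{\fp}(\beta_0)$ is a multiple of $f/\gcd(f,i_q(p^h))$.

When $p\mid u$, all valuations on the right of~\eqref{eq2.3} are $0$ or $1$. The terms are then all nonnegative or all nonpositive, according to the value of $v_{\fp}(\alpha)$, and no cancellation is possible. So if $\beta_0$ were a unit at all primes dividing $u$, the same would be true of $\xi/\alpha$. Lemma~\ref{lem2.3} would then give $\xi=\alpha\zeta_q^j$ for some $j$. This means that $X=\alpha g^j$, contrary to Lemma~\ref{lem2.1}.

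We may therefore let $p_0$ be the largest prime factor of $u$ above which $\beta_0$ has a nonzero valuation. Let $K$ be its decomposition field and put $\beta:=\Nm_{E/K}(\beta_0)$. Each prime of $K$ above $p_0$ lies below a single prime of $E$, which gives (1). The other properties of $\beta$ are inherited from $\beta_0$. Finally, $K$ is imaginary because $\beta\overline{\beta}=1$ and $\beta\neq\pm1$.
\end{proof}

It will be convenient to phrase the conclusion in terms of ray classes. For an imaginary subfield $K\subset\Q(\zeta_k)$, let $\Gamma:=\Gal(K/\Q)$, let $\iota\in\Gamma$ be complex conjugation, and let $\Cl_q$ be the ray class group of $K$ modulo $q$. We call $\theta\in\Z[\Gamma]$ \textit{odd} if $\iota\theta=-\theta$, and write $\|\theta\|$ for the largest absolute value of its coefficients. The prime $p_0$ in Proposition~\ref{prop2.2} splits completely in $K$. Choosing $\fp_0\mid p_0$, we can write $(\beta)=\fp_0^\theta\fb$, with $\theta$ odd and nonzero and $\fb$ a fractional ideal coprime to $p_0$. Thus
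\begin{equation}\label{eq2.4}
[\fp_0]^\theta=[\fb]^{-1}\qquad\text{in }\Cl_q.
\end{equation}
As $K$ is totally imaginary, the absolute norm induces a homomorphism $\Nm:\Cl_q\to\F_q^\times$. We let $J(\theta)$ denote the order of the image of
\[
\Cl_q\to\F_q^\times\times\Cl_q,\qquad c\mapsto(\Nm c,c^\theta).
\]

\section{Outline of the proof of Theorem~\ref{thm1.3}}\label{sec3}

Suppose that $q\mid n+1$, and that the large prime factors of $n$ generate subgroups of small index in $\F_q^\times$. Then $f$ is small, and there are few possibilities for $\theta$ and $\fb$ in~\eqref{eq2.4}. Each of them confines $\fp_0$ to a coset of a subgroup of $\Cl_q$ of large index. A single prime factor of $n+1$ thus eliminates almost all $n$. The delicate point is to control $f$. Write $n=rP$ with $P=P(n)$. Since $P\equiv-r^{-1}\Mod{q}$, the index of $P$ is determined by $r$. When $r=1$, this index is as large as possible, which is how the primes escape the argument.

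If $r$ is large, then we can average over it. An upper bound sieve shows that $n+1$ nearly always has a prime factor $q$ with $(\log r)^{1/5}\ll\log q\ll(\log r)^{19/20}$. The proportion of exceptions is about $(\log r)^{-3/4}$. This is small enough because, by Lemma~\ref{lem2.1}, the reciprocals of the possible cofactors up to $r$ sum to $O((\log r)^{1/2})$. For fixed $q$ and most $r$, the integer $f$ is at most a tiny power of $q$, and a crude count of the relations~\eqref{eq2.4} suffices.

If $r>1$ is fixed, then $f$ is essentially $i_q(r)$, and showing that it is often tiny is a problem of the same nature as Artin's conjecture on primitive roots. We avoid this by counting the relations more carefully, using part (3) of Proposition~\ref{prop2.2}. It then suffices to have
\[
i_q(r)\prod_{p\mid r}\gcd(i_q(r),i_q(p))\leq q^{1-\delta},
\]
and the linear sieve produces a positive proportion of primes $q$ with this weaker property.

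\section{$r(n)$ is large}\label{sec4}

Our goal in this section is the following estimate.

\begin{proposition}\label{prop4.1}
Uniformly for $N\geq2$ and all sufficiently large $L$, we have
\[
\#\{n\in S:n\leq N\text{ and }e^L<r(n)\leq e^{2L}\}\ll\f{N}{L^{1/100}\log N}.
\]
\end{proposition}

We need two bounds for the number of solutions of~\eqref{eq2.4}. They are proved in Section~\ref{sec6}.

\begin{lemma}\label{lem4.2}
There is an absolute constant $C$ with the following property. Let $K\subset\Q(\zeta_k)$ be imaginary, let $\log q\geq Ck^2$, and let $\theta\in\Z[\Gamma]$ be odd with $0<\|\theta\|\leq q^{1/10}$. Let $c\in\Cl_q$, and let $\mathcal{C}(x)$ be the set of prime ideals $\fp\nmid q$ of norm at most $x$ such that $[\fp]^\theta=c$.
\begin{enumerate}
\item If $x\geq q^{Ck}$, then $\#\{\fp\in\mathcal{C}(x):\Nm\fp\equiv b\Mod{q}\}\ll\f{x}{q^{3/2}\log x}$ for every $b$.
\item If $j$ is a positive integer and $x^j\geq q^{4k}$, then $\#\mathcal{C}(x)\ll jxq^{-1/(2j)}$.
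\end{enumerate}
The implied constants are absolute.
\end{lemma}

We may assume that $L\leq\log N$. Set $B:=L^{1/100}$, and let $\mathcal{Q}$ be the set of primes $q$ such that
\[
B^{20}<\log q\leq L/B^5,\qquad\tau(q-1)\leq L^3,
\]
and every prime $p\leq q^{1/10}$ has order greater than $q^{1/3}$ modulo $q$. The primes in this range that violate the second condition have reciprocal sum at most $L^{-3}\sum_{t\leq e^L}\tau(t)/t\ll1$. A prime in $(x,2x]$ that violates the third condition divides $p^t-1$ for some $p\leq(2x)^{1/10}$ and $t\leq(2x)^{1/3}$, and there are $O(x^{4/5})$ such primes. Hence
\begin{equation}\label{eq4.1}
\sum_{q\in\mathcal{Q}}\f1q=\log\f{L}{B^{25}}+O(1).
\end{equation}

Write each $n$ counted in Proposition~\ref{prop4.1} as $n=rP$ with $P=P(n)$. We call $n$ \textit{typical} if
\begin{enumerate}[(a)]
\item $P>e^{L/B}$ and $P\nmid r$,
\item $\Omega(r)\leq B$, and $p^2\nmid r$ for all $p>e^B$,
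\item $k(n)\leq B^2$, and
\item $n+1$ has a prime factor in $\mathcal{Q}$.
\end{enumerate}
If (a) holds, then $e^L<r\leq\min(e^{2L},Ne^{-L/B})$. All sums over $r$ in this section are restricted to this range, in which
\begin{equation}\label{eq4.2}
\log(N/r)\geq\max(L/B,\log N-2L)\gg(\log N)/B.
\end{equation}
Let $\mathcal{R}$ be a set of such $r$, and let $d\leq\max(e^{L/B^5},(\log N)^3)$. Then $d\leq(N/r)^{1/2}$, so the Brun--Titchmarsh inequality gives
\begin{equation}\label{eq4.3}
\#\{(r,P):r\in\mathcal{R},\ rP\leq N,\text{ and }d\mid rP+1\}\ll\f{BN}{\vp(d)\log N}\sum_{r\in\mathcal{R}}\f1r.
\end{equation}

\begin{lemma}\label{lem4.3}
All but $O(\f{N}{B\log N})$ of the $n$ counted in Proposition~\ref{prop4.1} are typical.
\end{lemma}
\begin{proof}
We discard in turn the $n$ that fail each condition. If (a) fails, then $n\leq x:=\min(N,e^{4L})$, and $n$ is either $e^{L/B}$-smooth or divisible by the square of a prime exceeding $e^{L/B}$. Since $x\geq e^L$, the standard bound for smooth numbers~\cite[Chapter~III.5]{Tenenbaum} shows that there are $\ll xe^{-B/2}\ll Le^{-B/2}\f{N}{\log N}$ such $n$.

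The $r$ that fail (b) have reciprocal sum
\[
\ll(2/3)^B\sum_r\f{(3/2)^{\Omega(r)}}{r}+Le^{-B}\ll L^{3/2}(2/3)^B.
\]
Their contribution is acceptable by~\eqref{eq4.3} with $d=1$.

By (a) and Lemma~\ref{lem2.1}, the cofactor $r$ is $k(n)$-admissible. Condition (c) can fail only when $\ell=2$. There are $O(N/(\log N)^3)$ integers $n\leq N$ with $k(n)>(\log N)^3$. If $k$ is a power of $2$ with $B^2<k\leq(\log N)^3$, then the Brun--Titchmarsh inequality gives
\[
\sum_{r\ k\text{-admissible}}\f1r\ll\exp\bigg(\sum_{\substack{p\in\mathcal{P}_k\\p\leq e^{2L}}}\f1p\bigg)\leq\exp\left(O\left(1+\f{\log L}{k}\right)\right)\ll1.
\]
Applying~\eqref{eq4.3} with $d=k/2$ and summing over these $k$ yields $O(\f{N}{B\log N})$.

Finally, fix $r$ satisfying (b). The primes of $\mathcal{Q}$ dividing $r$ have reciprocal sum $O(1)$. By an upper bound sieve,~\eqref{eq4.1}, and~\eqref{eq4.2}, the number of $P\leq N/r$ for which (d) fails is
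\[
\ll\f{N}{r\log(N/r)}\prod_{\substack{q\in\mathcal{Q}\\q\nmid r}}\left(1-\f1q\right)\ll\f{B^{26}N}{rL\log N}.
\]
For odd $\ell$, the primes of $\mathcal{P}_\ell$ split in the quadratic subfield of $\Q(\zeta_\ell)$. For $\ell=2$, the primes of $\mathcal{P}_k$ split in $\Q(i)$, $\Q(\sqrt{-2})$, or $\Q(\sqrt2)$ according as $k=4$, $k=8$, or $k\geq16$. The $r$ that are $k$-admissible for some $k$ therefore have reciprocal sum $O(L^{1/2})$. Since $B^{26}L^{-1/2}=B^{-24}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem4.4}
Let $q\in\mathcal{Q}$ and $k\leq B^2$. The number of typical $n$ with $q\mid n+1$ and $k(n)=k$ is $\ll\f{N}{qL\log N}$.
\end{lemma}
\begin{proof}
By~\eqref{eq4.3} with $d=q$, we may ignore any set of $r$ whose reciprocal sum is $O(e^{-B})$. Put
\[
y:=q^{1/B^2}\qquad\text{and}\qquad I:=q^{1/B^{12}},
\]
so that $y>\exp(B^{18})$ and $I>\exp(B^8)$. Let $w$ be the largest $y$-smooth divisor of $r$, and let $u:=n/w$. By (a) and (b), the integer $u$ is squarefree and coprime to $w$, and $w\leq y^B=q^{1/B}$. Every prime dividing $w$ has order greater than $q^{1/3}>hw^8$ modulo $q$, where $h=\vp(k)$. Thus Proposition~\ref{prop2.2} applies.

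We first remove the $n$ for which $i_q(p)>I$ for some $p\mid u$. Such a $p$ lies in one of at most $\tau(q-1)\leq L^3$ subgroups $H\subset\F_q^\times$ of index greater than $I$. If $p=P$, then $-r\in H$. As $q\leq e^L$, these $r$ have reciprocal sum $O(L/I)$ for each $H$, and may be ignored. To treat the case $p\mid r$, we use a familiar multiplication trick (see, for example,~\cite{KS}). Let $x\geq y$ and $j:=\lceil B^2\rceil$, and let $\pi_H(x)$ count the primes up to $x$ that lie in $H$. A product of $j$ of these primes is an integer up to $x^j$ that lies in $H$. Since $x^j\geq q$, we obtain $\pi_H(x)^j/j!\leq2x^j/I$, and so
\[
\pi_H(x)\ll jxI^{-1/j}\ll B^2x\exp(-B^6/2).
\]
By partial summation, the $r$ with a prime factor $p>y$ in $H$ have reciprocal sum $\ll L^2B^2\exp(-B^6/2)$. These may be ignored as well.

For the remaining $n$, we have $f\leq(hI)^{B+1}$. All valuations of the element $\beta$ from Proposition~\ref{prop2.2} are then bounded in absolute value by
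\[
hfB\leq V:=q^{1/B^{10}}.
\]
Let $r':=r$ if $p_0=P$, and $r':=r/p_0$ otherwise. By parts (1) and (2) of the proposition, the ideal $\fb$ in~\eqref{eq2.4} involves only primes dividing $r'$. The field $K$ depends only on $p_0$ modulo $k$. So, once $r'$ is fixed, the number of possible triples $(K,\theta,\fb)$ is at most
\[
h(2V+1)^{h(B+1)}\leq W:=q^{1/B^6}.
\]
The hypotheses of Lemma~\ref{lem4.2} hold for each of these triples.

Suppose that $p_0=P$. Then $\Nm\fp_0\equiv-r^{-1}\Mod{q}$, and $N/r\geq e^{L/B}\geq q^{B^4}\geq q^{Ck}$. By Lemma~\ref{lem4.2}(1) and~\eqref{eq4.2}, the number of such $n$ is
\[
\ll W\sum_r\f{BN}{rq^{3/2}\log N}\ll\f{WBLN}{q^{3/2}\log N}\ll\f{N}{qL\log N}.
\]
Suppose instead that $p_0\mid r$, so that $y<p_0\leq e^{2L}$. With $j:=\lceil4B^4\rceil$, we have $y^j\geq q^{4k}$. By Lemma~\ref{lem4.2}(2) and partial summation, the integers $r=r'p_0$ that arise have reciprocal sum
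\[
\ll\sum_{r'\leq e^{2L}}\f{1}{r'}\,WLjq^{-1/(2j)}\ll L^2B^4\exp(-B^{15}).
\]
They too may be ignored.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop4.1}]
Summing Lemma~\ref{lem4.4} over $q\in\mathcal{Q}$ and $k\leq B^2$, and using~\eqref{eq4.1}, we find that there are $\ll\f{B^2\log L}{L}\cdot\f{N}{\log N}$ typical $n$. The other $n$ are covered by Lemma~\ref{lem4.3}.
\end{proof}

\section{$r(n)$ is bounded}\label{sec5}

We now fix the cofactor, and prove the following.

\begin{proposition}\label{prop5.1}
For every integer $r\geq2$, the set of primes $P$ such that $rP\in S$ has relative density zero in the primes.
\end{proposition}

Let $K\subset\Q(\zeta_k)$ be imaginary, and let $\psi$ be a character of $\Gamma$ with $\psi(\iota)=-1$. Define
\[
e_\psi:=\sum_{\sigma\in\Gamma}\mathrm{Tr}_{\Q(\psi)/\Q}(\psi(\sigma))\,\sigma^{-1}\qquad\text{and}\qquad\Lambda_\psi:=e_\psi\Z[\Gamma].
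\]
Thus $e_\psi/|\Gamma|$ is the idempotent of $\Q[\Gamma]$ attached to $\psi$. The lattice $\Lambda_\psi$ has rank $d_\psi:=[\Q(\psi):\Q]$, its elements are odd, and $\psi$ is injective on it. The next two lemmas are proved in Sections~\ref{sec6} and~\ref{sec7}, respectively.

\begin{lemma}\label{lem5.2}
Let $q\equiv1\Mod{k}$, $T\geq1$, and $\ve>0$. Then
\[
\sum_{\substack{\theta\in\Lambda_\psi\\0<\|\theta\|\leq T}}\f{1}{J(\theta)}\ll_{k,\ve}q^{-1+\ve}\left(\f{T}{q}\right)^{d_\psi}.
\]
\end{lemma}

\begin{lemma}\label{lem5.3}
Let $r\geq2$ and $k\geq1$. There is a $\delta>0$ such that, for all large $x$, the interval $(x,2x]$ contains $\gg_{r,k}\f{x}{\log x}$ primes $q\equiv1\Mod{k}$ satisfying
\begin{equation}\label{eq5.1}
i_q(r)\prod_{p\mid r}\gcd(i_q(r),i_q(p))\leq q^{1-\delta}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop5.1}]
All densities in this proof are relative to the primes. When $\ell=2$, the $P$ with $rP\in S$ and $k(rP)>k_0$ have upper density $O(1/k_0)$. It therefore suffices to fix $k$ and show that
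\[
\mathcal{E}:=\{P>r:rP\in S\text{ and }k(rP)=k\}
\]
has density zero. Implied constants may now depend on $r$ and $k$.

Let $q\equiv1\Mod{k}$ be a large prime satisfying~\eqref{eq5.1}, and let $P\in\mathcal{E}$ be such that $q\mid rP+1$. Each $p\mid r$ has order at least $\f{\log q}{\log p}$ modulo $q$, so Proposition~\ref{prop2.2} applies with $w=r$ and $u=P$. Since $h=\vp(k)$ is even, we have $f=i_q(P^h)=i_q(r^h)$, which does not depend on $P$. Put $f_p:=\gcd(f,i_q(p^h))$. By~\eqref{eq5.1},
\begin{equation}\label{eq5.2}
f\prod_{p\mid r}f_p\ll q^{1-\delta}.
\end{equation}

We obtain a relation~\eqref{eq2.4} with $\Nm\fp_0=P$ and $\|\theta\|\ll f$. Fix a prime $\fp_p$ of $K$ above each $p\mid r$. By parts (2) and (3) of Proposition~\ref{prop2.2}, we can write
\[
\fb=\prod_{p\mid r}\fp_p^{(f/f_p)\theta_p}\qquad\text{with }\theta_p\in\Z[\Gamma]\text{ and }\|\theta_p\|\ll f_p.
\]
Choose a character $\psi$ of $\Gamma$ with $\psi(\theta)\neq0$. Then $\psi(\iota)=-1$, since $\theta$ is odd. Applying $e_\psi$ to~\eqref{eq2.4} gives
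\[
[\fp_0]^{e_\psi\theta}=\prod_{p\mid r}[\fp_p]^{-(f/f_p)e_\psi\theta_p}.
\]
Here $e_\psi\theta$ is a nonzero element of $\Lambda_\psi$ with $\|e_\psi\theta\|\ll f$, and there are $O(f_p^{d_\psi})$ possibilities for each $e_\psi\theta_p\in\Lambda_\psi$. We also know that $\Nm\fp_0\equiv-r^{-1}\Mod{q}$. So, once $K$, $\psi$, $e_\psi\theta$, and the $e_\psi\theta_p$ are fixed, $[\fp_0]$ lies in a single coset of a subgroup of $\Cl_q$ of index $J(e_\psi\theta)$. By the prime ideal theorem for ray classes, Lemma~\ref{lem5.2}, and~\eqref{eq5.2}, the set of $P\in\mathcal{E}$ with $q\mid rP+1$ has upper density
\[
\ll q^{-1+\delta/2}\sum_{K,\psi}\bigg(\f{f}{q}\prod_{p\mid r}f_p\bigg)^{d_\psi}\ll q^{-1-\delta/2}.
\]

Now let $y$ be large, and let $\mathcal{Q}'$ be any finite set of primes $q>y$ as above. By Dirichlet's theorem, the $P$ for which $rP+1$ has no prime factor in $\mathcal{Q}'$ have density $\prod_{q\in\mathcal{Q}'}(1-\f{1}{q-1})$. The upper density of $\mathcal{E}$ is thus at most
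\[
\prod_{q\in\mathcal{Q}'}\left(1-\f{1}{q-1}\right)+O(y^{-\delta/2}).
\]
Lemma~\ref{lem5.3} allows us to make the product arbitrarily small. Letting $y\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1.3}]
Let $L_0$ be large. Summing Proposition~\ref{prop4.1} over $L=2^jL_0$ with $j\geq0$ shows that there are $O(L_0^{-1/100}\f{N}{\log N})$ integers $n\leq N$ in $S$ with $r(n)>e^{L_0}$. By Proposition~\ref{prop5.1}, the number with $1<r(n)\leq e^{L_0}$ is $o(\f{N}{\log N})$ as $N\to\infty$. Since $L_0$ is arbitrary, $S$ has $o(\f{N}{\log N})$ composite elements up to $N$, as required.
\end{proof}

\section{The ray class estimates}\label{sec6}

Both Lemma~\ref{lem4.2} and Lemma~\ref{lem5.2} rest on lower bounds for $J(\theta)$, which we prove first.

\begin{lemma}\label{lem6.1}
Let $K\subset\Q(\zeta_k)$ be imaginary, let $q\nmid2k$, and let $\theta\in\Z[\Gamma]$ be odd and nonzero. Then
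\begin{equation}\label{eq6.1}
J(\theta)\geq\f{(q-1)^2}{8k^2\|\theta\|}.
\end{equation}
If $q\equiv1\Mod{k}$, and $\psi$ is a character of $\Gamma$ with $\psi(\iota)=-1$, then also
\begin{equation}\label{eq6.2}
J(\theta)\gg_k\f{q^{d_\psi+1}}{\Nm(\psi(\theta),q-1)},
\end{equation}
where $(\psi(\theta),q-1)$ is an ideal of $\Z[\psi]$.
\end{lemma}
\begin{proof}
Let $A:=(\mathcal{O}_K/q)^\times$, and consider its image in $\F_q^\times\times\Cl_q$ under the map defining $J(\theta)$. The coefficients of $\theta$ sum to zero, so a rational integer $t$ maps to $(t^{[K:\Q]},1)$. These elements form a subgroup of order at least $\f{q-1}{k}$. For $\gamma\in A$, the element $\gamma^{1-\iota}$ maps to $(1,[\gamma^{2\theta}])$. If $[\gamma^{2\theta}]$ is trivial, then $\gamma^{2\theta}$ is the reduction of a unit $\epsilon$, and $\gamma^{4\theta}$ is the reduction of $\epsilon/\overline{\epsilon}$. By Kronecker's theorem, this quotient is a root of unity in $\Q(\zeta_k)$, so $\gamma^{8k\theta}=1$. It follows that
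\begin{equation}\label{eq6.3}
J(\theta)\geq\f{q-1}{k}\,|A^{8k\theta}|.
\end{equation}

Fix a prime $\fq\mid q$, of residue degree $a$ and with Frobenius automorphism $\phi$. Let $\gamma\in A$ be a primitive root modulo $\fq$ that is $1$ modulo the other primes above $q$. For $\nu=\sum_\sigma\nu_\sigma\sigma\in\Z[\Gamma]$, we have $\gamma^\nu=1$ if and only if
\[
\sum_{0\leq i<a}\nu_{\sigma\phi^i}\,q^i\equiv0\Mod{q^a-1}\qquad\text{for all }\sigma\in\Gamma.
\]
If $\|\nu\|<q-1$, then each of these sums is less than $q^a-1$ in absolute value, and vanishes only when all of its coefficients do. So $\gamma^\nu\neq1$ whenever $0<\|\nu\|<q-1$. Thus $\gamma^{8k\theta}$ has order at least $\f{q-1}{8k\|\theta\|}$, which proves~\eqref{eq6.1}.

If $q\equiv1\Mod{k}$, then $a=1$, and $\nu\mapsto\gamma^\nu$ identifies $\Z[\Gamma]/(q-1)$ with $A$. The character $\psi$ then maps $A^{8k\theta}$ onto the ideal of $\Z[\psi]/(q-1)$ generated by $8k\psi(\theta)$. This ideal has $(q-1)^{d_\psi}/\Nm(8k\psi(\theta),q-1)$ elements, and~\eqref{eq6.2} follows from~\eqref{eq6.3}.
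\end{proof}

We will also use the following case of the Brun--Titchmarsh theorem of Thorner and Zaman.

\begin{theorem}[Thorner and Zaman, Theorem~1.1 of~\cite{TZ}]\label{thm6.2}
Let $K$ be a number field of degree $D\geq2$ and absolute discriminant $\Delta_K$. Let $K'/K$ be an abelian extension, all of whose characters have conductor of norm at most $Q$. Then the number of unramified primes of $K$ of norm at most $x$ with a given Frobenius element in $\Gal(K'/K)$ is $\ll\f{x}{[K':K]\log x}$, provided that
\[
x\gg\Delta_K^{246}Q^{185}+\Delta_K^{82}Q^{130}D^{246D}.
\]
Both implied constants are absolute.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem4.2}]
We have $D:=[K:\Q]\leq k$ and $\Delta_K\leq k^D$. If $C$ is large enough, then $k^k\leq q^{1/4}$, and~\eqref{eq6.1} gives $J(\theta)\geq q^{7/4}$. The primes counted in (1) lie in one coset of a subgroup of $\Cl_q$ of index $J(\theta)$. So (1) follows from Theorem~\ref{thm6.2}, applied to the corresponding class field with $Q=q^D$.

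For (2), let $H\subset\Cl_q$ be the kernel of $c\mapsto c^\theta$. Its index is at least $J(\theta)/(q-1)\geq q^{3/4}$. We claim that, for $Y\geq q^{4k}$, every coset of $H$ contains $O(Yq^{-1/2})$ integral ideals of norm at most $Y$. Let $\chi$ be a character of $\Cl_q$. Rademacher's convexity bound~\cite{Rademacher}, together with the trivial bound for the Euler factors at $q$, gives
\[
L(\tfrac12+it,\chi)\ll\big(C'kq(1+|t|)\big)^{D/2}
\]
for an absolute constant $C'$. By Mellin inversion and a shift of the contour to $\Re(s)=\f12$, we obtain
\[
\sum_{(\mathfrak{a},q)=1}\chi(\mathfrak{a})e^{-\Nm\mathfrak{a}/Y}=Y\operatorname*{Res}_{s=1}L(s,\chi)+O(Y^{1/2}q^k).
\]
The residue vanishes unless $\chi$ is trivial. In that case it is at most the residue of the Dedekind zeta function of $K$. This is a product of $D-1$ values at $1$ of Dirichlet $L$-functions of conductor at most $k$, and so is at most $k^k\leq q^{1/4}$. The claim follows from orthogonality of the characters of $\Cl_q/H$.

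The products of $j$ elements of $\mathcal{C}(x)$ all lie in one coset of $H$ and have norm at most $x^j$. Taking $Y=x^j$ in the claim gives $(\#\mathcal{C}(x))^j/j!\ll x^jq^{-1/2}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem5.2}]
Write $d=d_\psi$. Let $\mathcal{B}$ be the set of nonzero elements of $\Z[\psi]$ whose conjugates all have absolute value at most $kT$. The map $\theta\mapsto\psi(\theta)$ injects the range of summation into $\mathcal{B}$. By~\eqref{eq6.2}, the sum is
\[
\ll_kq^{-d-1}\sum_{\fd\mid q-1}\Nm\fd\cdot\#(\fd\cap\mathcal{B}),
\]
where $\fd$ runs over ideals of $\Z[\psi]$. If $\fd\cap\mathcal{B}$ is nonempty, then multiplying one of its elements by a fixed basis of $\Z[\psi]$ gives $d$ independent vectors of length $O_k(T)$ in the lattice $\fd$. Comparing volumes, we find that $\#(\fd\cap\mathcal{B})\ll_kT^d/\Nm\fd$. There are at most $\tau(q-1)^d\ll_{k,\ve}q^\ve$ ideals $\fd$, and the lemma follows.
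\end{proof}

\section{The auxiliary primes}\label{sec7}

It remains to prove Lemma~\ref{lem5.3}. We adapt the approach of Gupta and Murty~\cite{GM} and Heath-Brown~\cite{HB} to Artin's conjecture, allowing $q-1$ an unrestricted small factor in order to capture a positive proportion of the primes. We will use the following bound of Matthews~\cite{Matthews}.

\begin{lemma}\label{lem7.1}
Let $\Delta$ be a finitely generated subgroup of $\Q_{>0}^\times$ of rank $\rho\geq1$. For $T\geq1$, there are $O_\Delta(T^{1+1/\rho})$ primes $q$ modulo which the image of $\Delta$ has order at most $T$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_\rho$ be a basis of $\Delta$. By the pigeonhole principle, each such $q$ divides the numerator of $b_1^{a_1}\cdots b_\rho^{a_\rho}-1$ for some integers $|a_i|\leq T^{1/\rho}$ that are not all zero. There are $O_\Delta(T)$ of these numerators, and each has $O_\Delta(T^{1/\rho})$ prime factors.
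\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem5.3}]
Let $\kappa>0$ be sufficiently small in terms of $k$, and set
\[
\delta:=\kappa^2,\qquad\ve:=\f{\delta}{\omega(r)+1},\qquad z:=x^{1/4-\kappa}.
\]
We take $x$ to be large in terms of $r$, $k$, and $\kappa$. Let $\mathcal{A}$ be the set of primes $q\in(x,2x]$ such that $q-1=st$, where $2k\mid s$, $s\leq x^\ve$, and $t$ has no prime factor less than $z$. This factorization is unique.

For each $s$, we apply the linear sieve, with level $x^{1/2-2\ve}$, to the integers $\f{q-1}{s}$ with $q\in(x,2x]$ and $q\equiv1\Mod{s}$. The local density at $p$ is $\f1p$ if $p\mid s$ and $\f{1}{p-1}$ otherwise. The sifting parameter $v=(\f12-2\ve)/(\f14-\kappa)$ lies in $[2+4\kappa,3]$, so the lower bound function $2e^{\gamma}\log(v-1)/v$ is $\gg\kappa$. The remainder terms involve moduli up to $x^{1/2-\ve}$, each with multiplicity bounded by its number of divisors. By the Bombieri--Vinogradov theorem, they total $o(\f{x}{\log x})$. Hence
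\begin{equation}\label{eq7.1}
\#\mathcal{A}\gg\f{\kappa x}{(\log x)^2}\sum_{\substack{s\leq x^\ve\\2k\mid s}}\f{1}{\vp(s)}\gg_k\f{\kappa\ve x}{\log x}.
\end{equation}

Next, let $d\leq x^{2/3}$ be a product of one or two primes that are at least $z$. Writing $t=dt'$, and applying an upper bound sieve to the pair $t'$, $sdt'+1$, we get
\[
\#\{q\in\mathcal{A}:d\mid t\}\ll\sum_{s\leq x^\ve}\f{x}{\vp(s)d(\log x)^2}\ll\f{\ve x}{d\log x}.
\]
By Mertens' theorem, there are thus $O(\f{\kappa^2\ve x}{\log x})$ primes $q\in\mathcal{A}$ for which $t$ is divisible by
\begin{enumerate}[(i)]
\item a product of two primes, not necessarily distinct, from $[z,x^{1/4+2\kappa}]$, or
\item a prime from $[x^{1/j-\delta},x^{1/j+\delta}]$ for some $j\in\{2,3,4\}$.
\end{enumerate}
We discard these primes. Consider also the finitely many groups $\Delta$ generated by $r$ together with some set of primes dividing $r$. By Lemma~\ref{lem7.1}, after discarding a further $O_r(x^{1-\delta})$ primes, we may assume that
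\begin{equation}\label{eq7.2}
[\F_q^\times:\Delta\bmod q]\leq x^{1/(\rho+1)+\delta}
\end{equation}
for each such $\Delta$, where $\rho$ is its rank. Since $\kappa$ is small,~\eqref{eq7.1} shows that $\gg_{r,k}\f{x}{\log x}$ primes remain. We claim that all of them satisfy~\eqref{eq5.1}.

Taking $\Delta=\langle r\rangle$ in~\eqref{eq7.2} gives $i_q(r)\leq x^{1/2+\delta}$. If $i_q(r)$ were divisible by a product of two primes that are at least $z$, then both would be at most $x^{1/4+\kappa+\delta}$, which is excluded by (i). So either $i_q(r)\mid s$, or $i_q(r)=s'p'$ with $s'\mid s$ and $p'\geq z$ prime. In the first case, the left-hand side of~\eqref{eq5.1} is at most $s^{\omega(r)+1}\leq x^\delta$.

In the second case, let $a$ be the number of primes $p\mid r$ with $p'\mid i_q(p)$. The left-hand side of~\eqref{eq5.1} is then at most $x^\delta(p')^{a+1}$. Let $\Delta$ be generated by $r$ and these $a$ primes, so that its rank satisfies $\rho\geq\max(a,1)$. The index of its image in $\F_q^\times$ is divisible by $p'$, and so~\eqref{eq7.2} gives $z\leq p'\leq x^{1/(\rho+1)+\delta}$. This forces $\rho\leq3$. By (ii), we then have $p'<x^{1/(\rho+1)-\delta}$. Therefore
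\[
x^\delta(p')^{a+1}\leq x^\delta(p')^{\rho+1}\leq x^{1-\rho\delta}\leq q^{1-\delta},
\]
as claimed.
\end{proof}

\end{document}
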